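\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tH}{\tilde H}
\newcommand{\tT}{\tilde\Theta}

\title{A hot big bang without ghost or gradient instabilities\\ in massive bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ghost-free massive bigravity, with radiation and dust coupled to one metric, every homogeneous and isotropic big bang has a ghost or a gradient instability. We show that both can be avoided if the second metric is anisotropic. We derive the exact short-distance stability conditions for all seven graviton polarisations, in all directions, on diagonal Bianchi I backgrounds. For positive $\beta_1,\beta_2,\beta_3$ with $\beta_1\beta_3\geq20\beta_2^2$, we prove that an open set of such solutions satisfies these conditions from the initial singularity through arbitrarily long, nearly isotropic radiation and matter eras, with a Hubble rate far above the graviton mass. In a second region of parameter space we find solutions that follow the $\Lambda$CDM expansion and satisfy the conditions from any prescribed redshift to the de Sitter future. There the graviton mass can be held at about thirteen times the final Hubble rate, provided that the second Planck mass is small.
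\end{abstract}

\section{Introduction}

The bimetric theory of Hassan and Rosen \cite{HR}, built on the potential of de Rham, Gabadadze and Tolley \cite{dRGT}, describes one massless and one massive graviton. Its Friedmann-Robertson-Walker (FRW) solutions can reproduce the observed expansion, but their perturbations are pathological at early times \cite{CCP1,KAAMS,LF}. Lagos and Ferreira \cite{LF} analysed scalar, vector and tensor modes on both branches. On the expanding branch the scalar graviton has squared sound speed $-5/3$ in the radiation era. The bouncing branch avoids exponential growth if $\beta_2=\beta_3=0$, but violates the Higuchi bound \cite{Higuchi,FT}. K\"onnig \cite{Konnig} then showed, for general parameters, that no FRW solution with ordinary matter reaches infinite density without one of these two problems.

Two responses have been developed within the theory. One is to make the graviton heavy. The instability is confined to Hubble rates above roughly the Fierz-Pauli mass $m_{\rm FP}$, so stability at nucleosynthesis requires $m_{\rm FP}\gtrsim10^{17}H_0$ \cite{AHKSS,LMS} (see also \cite{DGMTT}). This moves the instability to earlier times. The other is to appeal to the Vainshtein mechanism \cite{AMN,ME,LSS}. The closest result to ours is that of Aoki, Maeda and Namba \cite{AMN}, who found stable non-linear configurations with $H\gg m_{\rm FP}$. Their analysis is a sub-horizon expansion around a background with a second matter sector, and it tests spherically symmetric perturbations only.

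At the end of \cite{LF} it was suggested that the second metric might be made less symmetric than the first. We pursue that suggestion here. Anisotropic backgrounds of bigravity were studied in \cite{MV,NAA,MAFM}, but to our knowledge it has not been shown that they can remove the early-time instability. We obtain two results, both in the unmodified theory with a single matter sector:
\begin{enumerate}
\item There are hot big bang solutions with no ghost and no gradient instability at any time from the singularity into the matter era. The physical metric becomes nearly isotropic as early as we wish. The conclusion of \cite{LF,Konnig} therefore fails once exact isotropy is dropped.
\item There are solutions with the same property from any prescribed redshift to a de Sitter future, with $m_{\rm FP}$ fixed at about thirteen times the final Hubble rate. The lower bound on the mass found in \cite{AHKSS} is therefore also a consequence of isotropy.
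\end{enumerate}
The two results hold for different parameters.

Section \ref{sec:model} fixes the model. Section \ref{sec:pert} gives the background equations and the stability conditions, which are derived in the appendices. Sections \ref{sec:early} and \ref{sec:late} prove the two results, and section \ref{sec:disc} discusses their scope. We set the Planck mass of the physical metric to one.

\section{Bimetric massive gravity}\label{sec:model}

The action is
\begin{equation}\label{action}
S=\frac12\int d^4x\sqrt{-g}\,R(g)+\frac{\kappa}{2}\int d^4x\sqrt{-f}\,R(f)-\int d^4x\,V+S_m,
\end{equation}
where $\kappa=M_f^2/M_g^2$ and
\begin{equation}
V=m^2\sqrt{-g}\sum_{n=0}^4\beta_n\,e_n\big(\sqrt{g^{-1}f}\big).
\end{equation}
The $e_n$ are the elementary symmetric polynomials, and we use the principal square root. Matter couples minimally to $g_{\mu\nu}$ alone. It consists of radiation and dust, with density $\rho=\rho_r+\rho_d$ and pressure $P=\rho_r/3$.

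The action is unchanged under $f\to\Omega^2f$, $\beta_n\to\Omega^{-n}\beta_n$, $\kappa\to\Omega^{-2}\kappa$ with constant $\Omega$. The ratio
\begin{equation}
\chi=\beta_1\beta_3/\beta_2^2
\end{equation}
is invariant under this rescaling.

\section{Cosmological perturbations}\label{sec:pert}

\subsection{Background}

We take both metrics to be diagonal and of Bianchi type I:
\begin{equation}
ds_g^2=-dt^2+\sum_ia_i^2\,(dx^i)^2,\qquad ds_f^2=-N^2dt^2+\sum_ib_i^2\,(dx^i)^2 .
\end{equation}
Sums are written explicitly, and $(i,j,l)$ denotes a permutation of $(1,2,3)$. With $a_0=1$ and $b_0=N$, the eigenvalues of $\sqrt{g^{-1}f}$ are $\lambda_\mu=b_\mu/a_\mu>0$. We define $\sigma_\mu=1/\lambda_\mu$, $v=a_1a_2a_3$, $\tilde v=b_1b_2b_3$ and
\begin{equation}
H_i=\frac{\dot a_i}{a_i},\quad \tH_i=\frac{\dot b_i}{Nb_i},\quad \Theta=\sum_iH_i,\quad \tT=\sum_i\tH_i,\quad \Delta_i=\lambda_i\tH_i-H_i .
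\end{equation}
The interaction enters the perturbations through
\begin{align}
u_i&=m^2(\beta_1+\beta_2\lambda_i), & E_i&=u_j+\lambda_l\tilde u_j, & B_i&=u_i+N\tilde u_i,\nonumber\\
\tilde u_i&=m^2(\beta_2+\beta_3\lambda_i), & \tilde E_i&=\sigma_j\sigma_lE_i, & \tilde B_i&=\sigma_0\sigma_iB_i .
\end{align}
Note that $E_i$ is symmetric in $j$ and $l$.

The field equations (see also \cite{MV}) are
\begin{align}
e_2(H_1,H_2,H_3)&=\rho_g, & \dot H_i&=-\Theta H_i+\tfrac12\left(\rho_g+P_{g,i}-P_{g,j}-P_{g,l}\right),\label{eqg}\\
e_2(\tH_1,\tH_2,\tH_3)&=\rho_f, & N^{-1}\dot{\tH}_i&=-\tT\tH_i+\tfrac12\left(\rho_f+P_{f,i}-P_{f,j}-P_{f,l}\right),\label{eqf}
\end{align}
with $\rho_r\propto v^{-4/3}$, $\rho_d\propto v^{-1}$ and
\begin{align}
\rho_g&=\rho+m^2\sum_{n=0}^3\beta_ne_n(\lambda_1,\lambda_2,\lambda_3), & P_{g,i}&=P-m^2\sum_{n=0}^3\beta_ne_n(\lambda_0,\lambda_j,\lambda_l),\nonumber\\
\rho_f&=\frac{m^2}{\kappa}\sum_{n=0}^3\beta_{4-n}e_n(\sigma_1,\sigma_2,\sigma_3), & P_{f,i}&=-\frac{m^2}{\kappa}\sum_{n=0}^3\beta_{4-n}e_n(\sigma_0,\sigma_j,\sigma_l).\label{sources}
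\end{align}
Conservation of either source is equivalent to the Bianchi constraint
\begin{equation}\label{bianchi}
\sum_iE_i\Delta_i=0 .
\end{equation}

The time derivatives of $\lambda_i$, $H_i$ and $\tH_i$ are affine in $N$, so the derivative of eq.~(\ref{bianchi}) is a linear equation for $N$. Wherever it has a unique positive solution, we obtain a closed system of ordinary differential equations that preserves eq.~(\ref{bianchi}). The system also preserves the two Friedmann constraints, because their violations are then proportional to $v^{-2}$ and $\tilde v^{-2}$.

\subsection{Short-wavelength perturbations}

We use the St\"uckelberg method \cite{AGS}. It is known from massive gravity that a non-trivial background contributes to the kinetic term of the helicity-0 mode \cite{Mirbabayi,dRTZ}; see \cite{dRKTW} for a recent study of characteristics. We need that contribution exactly, with both metrics dynamical.

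Write the perturbed metrics as $g+h$ and $\Phi^*(f+\gamma)$, where $\Phi$ is the flow of the vector field
\begin{equation}\label{xi}
\xi^\mu=\frac{\eta_\mu}{a_\mu b_\mu}\left(A_\mu+\partial_\mu\pi\right),\qquad \eta_\mu=(-1,1,1,1).
\end{equation}
After integration by parts, the quadratic action contains at most two derivatives. The two-derivative terms govern short wavelengths. As in general relativity (GR), matter decouples from the metrics at this order and keeps its usual sound speeds. In appendix \ref{app:action} we show that the gravitational part is
\begin{align}\label{lag}
\mathcal L={}&\tfrac12K_0\dot\pi^2+\sum_i\left[\tfrac12Z_i(F_{0i}-r_i\partial_i\pi)^2+y_iF_{0i}\partial_i\pi+\tfrac12\dot y_i(\partial_i\pi)^2\right]\nonumber\\
&-\tfrac12\sum_{i<j}Z_{ij}F_{ij}^2+\mathcal L_g+\mathcal L_f .
\end{align}
Here $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. The terms $\mathcal L_g$ and $\mathcal L_f$, given in eq.~(\ref{Lgf}), contain the Einstein-Hilbert terms and their mixing with $\pi$. The coefficients are
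\begin{align}
r_i&=H_i+N\tH_i,\qquad Z_i=\frac{vE_i}{a_i^2(N+\lambda_i)},\qquad Z_{ij}=\frac{vB_l}{a_i^2a_j^2(\lambda_i+\lambda_j)},\\
y_i&=\frac{v}{a_ib_i}\left(E_iH_i-\Delta_ju_l-\Delta_lu_j\right)=\frac{v}{a_i^2}\left(E_i\tH_i+\Delta_j\tilde u_l+\Delta_l\tilde u_j\right),\label{y}\\
K_0&=-\frac1N\sum_i\left(vE_i\dot H_i+a_ib_iH_iy_i\right).\label{K0}
\end{align}
The two forms of $y_i$ agree by eq.~(\ref{bianchi}).

\subsection{Stability conditions}

We call a background {\it healthy} at a given time if the energy of eq.~(\ref{lag}), with coefficients evaluated at that time, is positive definite for every wavevector $\mathbf k\neq0$, once constraints are imposed and gauge modes removed. All seven polarisations then have real frequencies and positive energy, so there is no gradient instability and no ghost.

Suppose that $E_i,B_i>0$, as will be the case for all our solutions. Define $Q(x,y,z)=4yz-(x-y-z)^2$, which is symmetric in its arguments. In appendix \ref{app:energy} we show that the background is healthy if and only if
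\begin{equation}\label{K}
K\equiv K_0+\frac v2\,Q(E_1,E_2,E_3)+\frac{\tilde v}{2\kappa N}\,Q(\tilde E_1,\tilde E_2,\tilde E_3)>0
\end{equation}
and, for all $\mathbf k\neq0$,
\begin{equation}\label{G}
\mathcal G(\mathbf k)\equiv\max_{c\in\mathbb R}\sum_i\left[-\dot y_i+2cy_i-Z_i(r_i+c)^2\right]k_i^2+\mathcal G_g+\mathcal G_f>0 .
\end{equation}
With $k_g^2=\sum_ik_i^2/a_i^2$ and $\hat k_i=k_i/(a_ik_g)$, we have defined
\begin{equation}\label{Gg}
\mathcal G_g=vk_g^2\Big\{2\sum_i\hat k_i^2B_jB_l-\tfrac12\Big[\sum_i\hat k_i^2(E_i-B_j-B_l)\Big]^2\Big\}.
\end{equation}
The term $\mathcal G_f$ follows by replacing $(v,a_i,E_i,B_i)$ with $(N\tilde v/\kappa,b_i,\tilde E_i,\tilde B_i)$.

A simpler sufficient condition will be enough. Set $c=0$ in eq.~(\ref{G}), and bound the squared average in eq.~(\ref{Gg}) by the average of the squares. This gives $\mathcal G\geq\sum_iZ_i\Gamma_ik_i^2$, where
\begin{equation}\label{Gamma}
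\Gamma_i=-\frac{\dot y_i}{Z_i}-r_i^2+\frac{N+\lambda_i}{2E_i}\,Q(E_i,B_j,B_l)+\frac{N^2(\sigma_0+\sigma_i)}{2\kappa\tilde E_i}\,Q(\tilde E_i,\tilde B_j,\tilde B_l).
\end{equation}
The background is therefore healthy, in every direction of propagation, whenever
\begin{equation}\label{suff}
E_i>0,\qquad B_i>0,\qquad K>0,\qquad \Gamma_i>0\qquad(i=1,2,3).
\end{equation}

\subsection{Isotropic limit}

As a check, let $\lambda_i=\lambda$, $E_i=J$, $X=N/\lambda$ and $M^2=J[\lambda+1/(\kappa\lambda)]$. The background equations give $2\dot H=-(X-1)[J/(\kappa\lambda)-2H^2]$. Equations (\ref{K}) and (\ref{G}) then reduce to
\begin{equation}
K=\frac{3vJ}{2\lambda}(M^2-2H^2),\qquad
c_s^2=\frac{\mathcal G}{Kk_g^2}=1+\frac{2(X-1)}{3}\,\frac{(M^2-H^2)\frac{d\ln J}{d\ln\lambda}-H^2}{M^2-2H^2}.
\end{equation}
The first expression gives the Higuchi bound of \cite{FT}. The second is the sound speed of \cite{Konnig}, written as eq.~(38) of \cite{AHKSS}.

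At early times on the expanding branch, $J$ is constant, $M^2=3H^2$ and $X=4+3w$, where $w=P/\rho$. Hence $c_s^2=-1-2w$. Continuing to the bouncing branch with $\beta_2=\beta_3=0$, where $M\ll H$ and $X=-(1+3w)/2$, we find $c_s^2=(1-w)/2$. Both agree with \cite{LF}.

\section{Early times}\label{sec:early}

Our reference cosmology is the GR solution with radiation, dust and shear,
\begin{equation}\label{ref}
H_i=\frac\Theta3+\Big(p_i-\frac13\Big)\Sigma,\qquad \Theta^2=\Sigma^2+3\rho,\qquad \Sigma=\frac{\Sigma_0}{v},\qquad p_i=\frac{(30,-5,6)}{31},
\end{equation}
with $\Theta,\Sigma_0>0$. It begins at $t=0$ as a Kasner universe with exponents $p_i$. The ratio $\Sigma/\Theta$ then decays. By taking $\Sigma_0$ small, we can make the solution as close to FRW as we wish from any given time onwards.

\begin{description}
\item[Result 1.] {\it Let $\beta_1,\beta_2,\beta_3>0$ with $\chi\geq20$, and let $\beta_0$, $\beta_4$ and $\kappa>0$ be arbitrary. Fix a reference solution (\ref{ref}), a final time $t_1$ and a tolerance $\delta>0$. There is $c_*>0$ such that, for $0<m<c_*H_3(t_1)$, a non-empty open set of diagonal Bianchi I solutions of bigravity has the following properties.}
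\begin{enumerate}
\item {\it They begin at a singularity, at finite proper time, where $\rho\to\infty$.}
\item {\it They are healthy for all $0<a_3\leq a_3(t_1)$.}
\item {\it On this whole range, $H_i/H_3$, $\rho_r/H_3^2$ and $\rho_d/H_3^2$ differ from their reference values, at the same $a_3$, by less than $\delta$.}
\end{enumerate}
\end{description}

The constant $c_*$ depends on the reference solution only through the dimensionless ratios at $t_1$. Since the GR equations are scale invariant, the result also applies to any fixed $m$: radiation and matter eras lasting any number of e-folds can be realised at sufficiently high density.

To prove it, we identify a limit in which the equations can be solved, check eq.~(\ref{suff}) there, and show that exact solutions stay close to this limit all the way to the singularity.

\subsection{Limiting background}

We rescale $f_{\mu\nu}$ and $m$ so that $\beta_2=\beta_3=1$ and $\beta_1=\chi$. We are interested in the regime $\lambda_1,\lambda_2\gg1\gg\lambda_3$, and introduce
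\begin{equation}
x_1=\sigma_1,\qquad x_2=\sigma_2,\qquad x_3=\lambda_3,\qquad z=\frac{m^2}{x_1x_2x_3H_3^2}.
\end{equation}
Dividing eq.~(\ref{bianchi}) by $m^2\lambda_1\lambda_2$ gives
\begin{align}\label{C}
0=\mathcal C\equiv{}&(1+x_3+\chi x_2+x_2x_3)(\tH_1-x_1H_1)+(1+x_3+\chi x_1+x_1x_3)(\tH_2-x_2H_2)\nonumber\\
&+(1+x_1+x_2+\chi x_1x_2)(x_3\tH_3-H_3).
\end{align}
Every interaction term in eq.~(\ref{sources}) is $zH_3^2$ times a polynomial in the $x_i$ and $N^{\pm1}$.

We use $\tau=\ln a_3$ as time, and the dimensionless variables
\begin{equation}\label{vars}
\zeta=\frac{(H_1,H_2,\tH_1,\tH_2,\tH_3)}{H_3},\qquad
\vartheta=\Big(x_1,x_2,x_3,z,\frac{\rho_r}{H_3^2},\frac{\rho_d}{H_3^2}\Big).
\end{equation}
They obey an autonomous system in which $m$ does not appear. The set $x_i=z=0$ is invariant. On it, $g_{\mu\nu}$ solves the GR equations, $f_{\mu\nu}$ solves the vacuum equations, and $\mathcal C=\dot{\mathcal C}=0$ becomes
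\begin{equation}\label{limitC}
\tH_1+\tH_2=H_3,\qquad N\tT(\tH_1+\tH_2)=-\dot H_3 .
\end{equation}

For $g_{\mu\nu}$ we take eq.~(\ref{ref}). For $f_{\mu\nu}$ we take the Kasner solution with exponents $q_i=(20,-4,5)/21$. Defining $\epsilon=-\dot H_3/H_3^2$ and $\nu=\epsilon H_3$, eq.~(\ref{limitC}) gives
\begin{equation}\label{limitf}
\tH_i=\frac{q_iH_3}{1-q_3},\qquad N=(1-q_3)\,\epsilon,\qquad N\tH_i=q_i\nu .
\end{equation}
We call this the limiting orbit.

Along this orbit we need bounds on $\epsilon$. Put $\alpha=1-3p_3=13/31$, so that $3H_3=\Theta-\alpha\Sigma$. From eqs.~(\ref{eqg}) and (\ref{ref}),
\begin{equation}
\epsilon=\frac32+\frac{3(1-\alpha^2)\Sigma^2+9P}{2(\Theta-\alpha\Sigma)^2}.
\end{equation}
We have $0<\Sigma\leq\Theta$, $0\leq9P\leq\Theta^2-\Sigma^2$ and $3(1-\alpha^2)>1$. The numerator is thus at most $3(1-\alpha^2)\Theta^2$, and the denominator is at least $2(1-\alpha)^2\Theta^2$. Together with eq.~(\ref{ref}), this gives
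\begin{equation}\label{bounds}
\frac32\leq\epsilon\leq\frac{31}{6},\qquad H_1\leq5H_3,\qquad H_2\leq H_3 .
\end{equation}

In particular $N\geq8/7$, and the coefficient of $N$ in eq.~(\ref{limitC}) is $21H_3^2/16\neq0$. Therefore $N$ is a smooth positive function of $(\zeta,\vartheta)$, and the autonomous system is smooth, in a neighbourhood of the closure of the limiting orbit.

\subsection{Stability of the limiting background}

We use the first form of eq.~(\ref{y}) for $i=1,2$ and the second for $i=3$. At leading order,
\begin{align}
y_1&=m^2\frac{a_3b_2}{b_1}\,(H_1+H_3-\chi\tH_2), & Z_1&=m^2\frac{a_3b_2}{b_1},\nonumber\\
y_3&=m^2\frac{b_1b_2}{a_3}\,\tT, & Z_3&=m^2\frac{b_1b_2}{a_3}\,\frac1N,\label{limity}
\end{align}
with $y_2$ and $Z_2$ obtained by exchanging $1\leftrightarrow2$. The exact expressions are the same prefactors times smooth functions of the $x_i$, $N$ and the expansion rates. Since $y_i$ does not contain $N$, its derivative does not contain $\dot N$.

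The terms with $Q$ vanish in the limit. To see this, note that up to smooth non-vanishing factors
\begin{align}
E_i/m^2&\sim(\lambda_2,\lambda_1,\lambda_1\lambda_2), & B_i/m^2&\sim(\lambda_1,\lambda_2,1),\nonumber\\
\tilde E_i/m^2&\sim(\sigma_3,\sigma_3,1), & \tilde B_i/m^2&\sim(1,1,\sigma_3).
\end{align}
Define $\hat K=NK/(m^2a_3b_1b_2)$. Each term with $Q$ in $\Gamma_i$ or $\hat K$ is a smooth multiple of $m^2\lambda_1\lambda_2=zx_3H_3^2$ or of $m^2\sigma_3=zx_1x_2H_3^2$. It follows that $\Gamma_i/H_3^2$ and $\hat K/H_3^2$ are smooth functions of $(\zeta,\vartheta)$, including at $x_i=z=0$.

On the limiting orbit only the term $vE_3\dot H_3$ survives in eq.~(\ref{K0}), so
\begin{equation}
\hat K=\epsilon H_3^2>0 .
\end{equation}
For the gradient terms we insert eqs.~(\ref{limitf}) and (\ref{limity}) into $\Gamma_i=-\dot y_i/Z_i-r_i^2$. We also use the Einstein equation $-(\dot H_i+\dot H_3)=P+H_i^2+H_iH_3+H_3^2$ for $i=1,2$. With $d=q_1-q_2=8/7$, we obtain
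\begin{align}
\Gamma_1&=P+\nu\left[dH_3-(1-q_3)H_1\right]-q_1^2\nu^2-\frac{\chi q_2}{1-q_3}H_3\left[(d+1)\nu-H_3\right],\label{G1}\\
\Gamma_2&=P-\nu\left[dH_3+(1-q_3)H_2\right]-q_2^2\nu^2+\frac{\chi q_1}{1-q_3}H_3\left[(d-1)\nu+H_3\right],\label{G2}\\
\Gamma_3&=(H_3+q_3\nu)\left[(1-q_3)\nu-H_3\right].\label{G3}
\end{align}
Both terms proportional to $\chi$ are positive, because $q_2<0<q_1$, $d>1$ and $\nu>H_3$. Using $P\geq0$, $\chi\geq20$ and eq.~(\ref{bounds}),
\begin{align}
\frac{\Gamma_1}{\nu H_3}&\geq\frac87-\frac{80}{21}-\frac{400}{441}\cdot\frac{31}{6}+5\Big(\frac{15}{7}-\frac23\Big)=\frac{37}{1323},\nonumber\\
\frac{\Gamma_2}{\nu H_3}&\geq-\frac87-\frac{16}{21}-\frac{16}{441}\cdot\frac{31}{6}+25\Big(\frac17+\frac{6}{31}\Big)>6,\qquad
\frac{\Gamma_3}{H_3^2}\geq\frac17 .
\end{align}
Finally, $E_i$ and $B_i$ are positive because $\beta_1,\beta_2,\beta_3>0$. Thus eq.~(\ref{suff}) holds at all physical points in a neighbourhood of the closure of the limiting orbit.

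\subsection{Exact solutions}

\begin{description}
\item[1. Near the singularity:] As $\tau\to-\infty$ the limiting orbit tends to a point $(\zeta_*,0)$ at which both metrics are Kasner. Each component of $\vartheta$ obeys an equation $d\vartheta_A/d\tau=\gamma_A\vartheta_A$ with $\gamma_A$ smooth. At this point the rates, in the order of eq.~(\ref{vars}), are
\begin{equation}
p_3\gamma_A=\Big(\frac{10}{651},\ \frac{19}{651},\ \frac{29}{651},\ 2-\frac{58}{651},\ \frac23,\ 1\Big).
\end{equation}
The first three entries are $p_1-q_1$, $p_2-q_2$ and $q_3-p_3$. All six are positive.

When $\vartheta=0$ we have $\dot H_i=-\Theta H_i$ and $\dot{\tH}_i=-N\tT\tH_i$, and eq.~(\ref{limitC}) gives $N\tT=\Theta$, so $\zeta$ is constant. We can therefore choose a neighbourhood $\mathcal N$ of $(\zeta_*,0)$, of diameter less than $\delta$, and constants $\gamma,C>0$, such that solutions of the constraints in $\mathcal N$ satisfy eq.~(\ref{suff}) and
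\begin{equation}
\gamma_A\geq\gamma,\qquad |d\zeta/d\tau|\leq C|\vartheta| .
\end{equation}
Integrating backwards from $\tau_0$ gives, for as long as the solution stays in $\mathcal N$,
\begin{equation}
|\vartheta(\tau)|\leq|\vartheta(\tau_0)|\,e^{\gamma(\tau-\tau_0)},\qquad
|\zeta(\tau)-\zeta(\tau_0)|\leq\frac C\gamma\,|\vartheta(\tau_0)| .
\end{equation}
Hence there is a smaller open neighbourhood $\mathcal N'$ such that any solution lying in $\mathcal N'$ at $\tau_0$ stays in $\mathcal N$ for all $\tau\leq\tau_0$. There $d\ln H_3/d\tau$ is close to $-31/6$ and $d\ln v/d\tau$ is close to $31/6$. The proper time $\int d\tau/H_3$ converges as $\tau\to-\infty$, while $v\to0$ and $\rho\to\infty$.

\item[2. The remaining interval:] Choose $\tau_0<\tau_1=\tau(t_1)$ at which the limiting orbit lies in $\mathcal N'$. On the compact interval $[\tau_0,\tau_1]$, solutions depend continuously on their data at $\tau_1$. Any solution whose data are close enough to those of the limiting orbit is thus healthy and within $\delta$ of it on this interval. It also lies in $\mathcal N'$ at $\tau_0$, so step 1 applies.

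\item[3. Data at the final time:] Take $x_1=x_2=x_3=x>0$ and $z>0$ at $\tau_1$, with the reference values of the other variables except $H_1$, $\tH_1$ and $\tH_3$. We solve the two Friedmann constraints and eq.~(\ref{C}) for these three. At $x=z=0$ the Jacobian is $\pm(H_2+H_3)(\tH_1+\tH_2)$, which is non-zero since $p_2+p_3>0$. The implicit function theorem provides data that tend to the limiting data as $x,z\to0$. We first fix $x$ small. Then $z=m^2/(x^3H_3^2)$ is small enough whenever $m<c_*H_3(t_1)$, for a suitable $c_*$.
\end{description}

The conditions imposed on the data are open, so this proves Result 1.

\section{Late times}\label{sec:late}

The solutions above decelerate. We now construct healthy solutions that include the accelerated era. The reference cosmology in this section is the flat FRW solution of GR with radiation, dust and a cosmological constant $3H_\Lambda^2>0$. We denote its scale factor by $a$ and its Hubble rate by $H$.

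\begin{description}
\item[Result 2.] {\it Fix any initial time $t_*>0$, a tolerance $\delta>0$ and a mass $m_f\geq13H_\Lambda$. Set}
\begin{equation}
m^2\beta_0=3H_\Lambda^2,\qquad m^2\beta_3=\kappa m_f^2,\qquad \beta_4=-3\beta_3 .
\end{equation}
{\it If $\kappa>0$, $|\beta_1|/\beta_3$ and $|\beta_2|/\beta_3$ are small enough, there is a non-empty open set of diagonal Bianchi I solutions that are healthy and satisfy $|H_i/H-1|<\delta$ for all $t\geq t_*$. They tend to a de Sitter solution with proportional metrics, whose Fierz-Pauli mass is within one per cent of $m_f$.}
\end{description}

Small $\kappa$ is the GR limit used in \cite{AHKSS}. The difference is that here the mass stays fixed as $t_*\to0$.

We use units with $m_f=1$. After dividing eq.~(\ref{bianchi}), $y_i$, $Z_i$ and $K$ by $\kappa$, all the equations have a smooth limit as $\kappa$, $\beta_1/\beta_3$ and $\beta_2/\beta_3$ go to zero. We first work in this limit.

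\subsection{Limiting background}

In the limit we can take $g_{\mu\nu}$ to be the reference solution. Let $s=\sigma_1+\sigma_2+\sigma_3$. Then $\rho_f=s-3$ and $P_{f,i}=3-\sigma_0-s+\sigma_i$, and the constraints become
\begin{equation}\label{latecon}
\tT=Hs,\qquad R^2\equiv\sum_i\tH_i^2=\tT^2+6-2s .
\end{equation}
Summing eq.~(\ref{eqf}) over $i$ gives $\sigma_0\dot{\tT}=-\tT^2-9+(5s+3\sigma_0)/2$. Comparing with the derivative of $\tT=Hs$, we find
\begin{equation}\label{lapse}
\sigma_0=\frac WD,\qquad D=\frac32-s\frac{\ddot a}{a},\qquad W=9-\frac52s+\tT^2-H\sum_i\sigma_i\tH_i .
\end{equation}
Also $y_i=\kappa\tilde vH/b_i^2$ and $Z_i=\kappa\tilde v/[b_i^2(1+N\sigma_i)]$, while $\tilde E_i=\tilde B_i=\kappa$. Equations (\ref{K}) and (\ref{Gamma}) then give
\begin{equation}\label{lateKG}
\frac K\kappa=\frac{\tilde vD}{N},\qquad
\sigma_0^2\Gamma_i=(\sigma_0+\sigma_i)\Big[\frac32-\sigma_0\frac{\ddot a}{a}-H^2(s-\sigma_i)\Big]-(\tH_i-H\sigma_i)^2 .
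\end{equation}

\subsection{Stability of the limiting background}

\begin{description}
\item[1. All states with $\tT\leq1/4$ are healthy:] Since $R^2\geq\tT^2/3$, eq.~(\ref{latecon}) gives $s\leq3+1/48$ and $R<5/2$. We also have $|H\sum_i\sigma_i\tH_i|\leq\tT R$ and $|\tH_i-H\sigma_i|\leq R+\tT$. Hence $W<10$, and eliminating $s$ with eq.~(\ref{latecon}),
\begin{equation}\label{Wbound}
W-(\tH_i-H\sigma_i)^2\geq\frac32+\frac{R^2}{4}-3\tT R-\frac54\tT^2\geq\frac32-\frac{41}{4}\tT^2\geq\frac{55}{64}.
\end{equation}
The reference solution satisfies
\begin{equation}
\dot H\geq-2H^2,\qquad \frac{\ddot a}{a}\leq H_\Lambda^2,\qquad \frac{H^2-3H_\Lambda^2}{2}\leq-\frac{\ddot a}{a}\leq H^2 .
\end{equation}
As $H_\Lambda\leq1/13$, we get $D>1.48$. Thus $0<\sigma_0<7$ and $K>0$. Using eq.~(\ref{lapse}),
\begin{align}
\sigma_0\Big[\frac32-\sigma_0\frac{\ddot a}{a}-H^2s\Big]&=W+\sigma_0s\dot H-\sigma_0^2\frac{\ddot a}{a}\nonumber\\
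&\geq W-2\tT\sigma_0H+\tfrac12\sigma_0^2H^2-\tfrac32\sigma_0^2H_\Lambda^2\nonumber\\
&\geq W-2\tT^2-\tfrac32\sigma_0^2H_\Lambda^2\ \geq\ W-0.56 .
\end{align}
This is positive, so dropping $\sigma_i$ from the first term of $\sigma_0^2\Gamma_i$ in eq.~(\ref{lateKG}) can only decrease that term. With eq.~(\ref{Wbound}) we obtain $\sigma_0^2\Gamma_i>1/4$. No upper bound on $H$ has been used.

\item[2. The bound $\tT\leq1/4$ persists:] While it holds, $N=D/W\leq2+H$, and so
\begin{equation}\label{sigmadot}
|\dot\sigma_i/\sigma_i|=|H-N\tH_i|\leq5+4H .
\end{equation}
Choose $t_2\geq t_*$ such that $H\leq0.08$ for $t\geq t_2$. Then choose the initial $\sigma_i$ so small that
\begin{equation}
H(t_*)\,s(t_*)\exp\int_{t_*}^{t_2}(5+4H)\,dt<\frac14,\qquad s(t_*)<3 .
\end{equation}
The second inequality ensures that eq.~(\ref{latecon}) has anisotropic solutions for the $\tH_i$. The first gives $\tT<1/4$ until $t_2$. After $t_2$ we have $\tT\leq0.08\,(3+1/48)<1/4$. Equation (\ref{sigmadot}) keeps the $\sigma_i$ positive, and the $\tH_i$ are bounded. The solution therefore exists and is healthy for all $t\geq t_*$.

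\item[3. The solution tends to de Sitter:] Define the shear $\varsigma_i=\tH_i-\tT/3$, and
\begin{equation}
e=\tfrac12\sum_i\varsigma_i^2,\qquad Y=\ln\frac{s}{3(\sigma_1\sigma_2\sigma_3)^{1/3}}\geq0 .
\end{equation}
The evolution equations give
\begin{equation}\label{shear}
\sigma_0\dot\varsigma_i=-\tT\varsigma_i+\sigma_i-\frac s3,\qquad \sigma_0\dot Y=-\frac1s\sum_i\sigma_i\varsigma_i .
\end{equation}
For $t\geq t_2$, the constraint $s-H^2s^2/3=3-e$ determines $s=s(e,H)$ as its smaller root, with $0\leq e<3$. Then
\begin{equation}
L=Y+\int_0^e\frac{de'}{s(e',H)}\qquad\text{satisfies}\qquad \dot L=-2NHe+\dot H\,\partial_HL .
\end{equation}
The derivative $\partial_H(1/s)=-2H/(3-2H^2s)$ is bounded, and $\dot H\leq0$. Thus $L+C'H$ is non-increasing for a large constant $C'$.

The integral in $L$ diverges as $e\to3$, so $s$ stays away from zero. Since $Y$ is bounded too, the orbit lies in a compact set. By LaSalle's invariance principle, its limit set has $H=H_\Lambda$ and $e=0$. Equation (\ref{shear}) then forces $\sigma_i=\sigma$, where $\sigma-H_\Lambda^2\sigma^2=1$, and eq.~(\ref{lapse}) gives $\sigma_0=\sigma$. This is a proportional de Sitter solution, with $m_{\rm FP}^2=1/\sigma$ and $1<\sigma<1.01$.
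\end{description}

\subsection{Exact solutions}

Near the de Sitter point the three constraints can be solved smoothly for $\Theta$, $\tT$ and $s$, because $H_\Lambda>0$ and $2H_\Lambda^2s<3$. We linearise the limiting system in the remaining variables. The two densities and the shear of $g_{\mu\nu}$ decay independently of $f_{\mu\nu}$, at rates $4H_\Lambda$ or $3H_\Lambda$. When they vanish, the traceless part $\varphi_i$ of $\ln\sigma_i$ obeys
\begin{equation}
\ddot\varphi_i+3H_\Lambda\dot\varphi_i+m_{\rm FP}^2\varphi_i=0 .
\end{equation}
The linearisation is block triangular, and all its eigenvalues have negative real part. Such a fixed point persists under small changes of the parameters, together with a fixed small neighbourhood that traps orbits and in which eq.~(\ref{suff}) holds. By permutation symmetry the perturbed fixed point is isotropic, and eq.~(\ref{bianchi}) makes its two metrics proportional.

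The limiting solution enters this neighbourhood in finite time. Its initial data extend to nearby parameters by the implicit function theorem, since $\Theta>0$ and the $\tH_i$ are not all equal. On the finite interval before it enters, solutions depend continuously on data and parameters, and the inequalities (\ref{suff}) are strict. This proves Result 2.

\section{Discussion}\label{sec:disc}

We have shown that massive bigravity admits a hot big bang with neither a ghost nor a gradient instability. The reason it differs from the FRW case lies in the Bianchi constraint. For two FRW metrics the constraint forces $\lambda\tH=H$, so the curvature of $f_{\mu\nu}$ must be supplied by the potential. This drives $\lambda$ to zero or infinity at early times, and leads to the two branches studied in \cite{LF}. In eq.~(\ref{limitC}) the constraint instead relates the expansion of $g_{\mu\nu}$ along one axis to that of $f_{\mu\nu}$ in the transverse plane. A vacuum Kasner metric can satisfy it. The shear of that metric then gives the scalar graviton a positive gradient energy, through the terms proportional to $\chi$ in eqs.~(\ref{G1}) and (\ref{G2}).

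We have not found a single solution that is healthy from the singularity to the infinite future. The solutions of section \ref{sec:early} do not extend into an accelerated era, since eq.~(\ref{G3}) is positive only for $\epsilon>21/16$. Those of section \ref{sec:late} start at a finite, arbitrarily large density, and the allowed range of $\kappa$ depends on that density. Their acceleration comes from $\beta_0$.

Our criterion is the short-distance one that rules out the FRW solutions. It does not exclude power-law growth, resonances at finite wavelength, or strong coupling. As in GR, a Kasner singularity is also sensitive to spatial curvature, which we have not included. A comparison with observations would require following the perturbations at finite wavelength. The exact quadratic terms in appendix \ref{app:action} are a starting point for that calculation.

\appendix

\section{Quadratic action}\label{app:action}

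\subsection{Mixed variation of the potential}

Let $V_{gf}[h,\gamma]$ be the part of $V(g+h,f+\gamma)$ that is linear in both $h$ and $\gamma$. Define the symmetric quantities
\begin{equation}
U_{0i}=a_ja_lE_i,\qquad U_{jl}=a_iB_i,\qquad d_{\mu\nu}=a_\mu b_\nu+a_\nu b_\mu .
\end{equation}
For diagonal metrics, $V$ is linear in each pair $(a_\mu,b_\mu)$, and $\partial^2V/\partial a_\mu\partial b_\nu=U_{\mu\nu}$ for $\mu\neq\nu$.

Invariance under reflection of each coordinate implies that an off-diagonal $h_{\mu\nu}$ can pair only with $\gamma_{\mu\nu}$. In the $(\mu,\nu)$ block, the only part of $V$ that involves both metrics is $U_{\mu\nu}|\det g|^{1/2}\,{\rm tr}\sqrt{g^{-1}f}$. For a $2\times2$ matrix, $({\rm tr}\sqrt X)^2={\rm tr}X+2\sqrt{\det X}$. This part is therefore $U_{\mu\nu}(d_{\mu\nu}^2-2\eta_\mu\eta_\nu h_{\mu\nu}\gamma_{\mu\nu})^{1/2}$, up to terms quadratic in $h$ or in $\gamma$. Altogether,
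\begin{equation}\label{Vgf}
V_{gf}[h,\gamma]=\sum_{\mu<\nu}\eta_\mu\eta_\nu U_{\mu\nu}\left[\frac{h_{\mu\mu}\gamma_{\nu\nu}}{4a_\mu b_\nu}+\frac{h_{\nu\nu}\gamma_{\mu\mu}}{4a_\nu b_\mu}-\frac{h_{\mu\nu}\gamma_{\mu\nu}}{d_{\mu\nu}}\right].
\end{equation}

Only the potential depends on $\xi$. By diffeomorphism invariance, $\int V(\Phi_s^*g,\Phi_{s'}^*f)$ depends only on $s'-s$, for any pair of metrics. The quadratic terms of $-V$ that contain $\xi$ are thus, up to total derivatives,
\begin{equation}\label{xiterms}
\tfrac12V_{gf}[\pounds_\xi g,\pounds_\xi f]-V_{gf}[h,\pounds_\xi f]+V_{gf}[\pounds_\xi g,\gamma].
\end{equation}
The other quadratic terms of $V$ contain no derivatives.

\subsection{St\"uckelberg terms}

The first term of eq.~(\ref{xiterms}) equals
\begin{align}
&\frac12\sum_{\mu\neq\nu}U_{\mu\nu}(a_\mu\partial_\mu\xi^\mu+\dot a_\mu\xi^0)(b_\nu\partial_\nu\xi^\nu+\dot b_\nu\xi^0)\nonumber\\
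&-\frac12\sum_{\mu<\nu}U_{\mu\nu}\left[d_{\mu\nu}\,\partial_\nu\xi^\mu\partial_\mu\xi^\nu+\frac{\eta_\mu\eta_\nu}{d_{\mu\nu}}\left(\eta_\mu a_\mu b_\mu\partial_\nu\xi^\mu-\eta_\nu a_\nu b_\nu\partial_\mu\xi^\nu\right)^2\right].
\end{align}
We keep the squares and integrate the rest by parts. The combinations $\partial_\mu\xi^\mu\partial_\nu\xi^\nu-\partial_\nu\xi^\mu\partial_\mu\xi^\nu$ are total derivatives, so only terms in $\xi^0\partial_i\xi^i$ and $(\xi^0)^2$ remain. We use
\begin{equation}
\dot U_{0i}=a_ja_l\left[H_ju_l+H_lu_j+N(\lambda_j\tH_j\tilde u_l+\lambda_l\tH_l\tilde u_j)\right].
\end{equation}

The coefficient of $\xi^0\partial_i\xi^i$ is
\begin{align}
&-\frac12\frac{d}{dt}(U_{0i}d_{0i})+\frac12\sum_{\nu\neq i}U_{i\nu}(a_i\dot b_\nu+b_i\dot a_\nu)\nonumber\\
&\quad=-\frac{Nv}{2}\left[E_i(H_i+\lambda_i\tH_i)-\Delta_j(u_l-\lambda_i\tilde u_l)-\Delta_l(u_j-\lambda_i\tilde u_j)\right]=-Na_ib_iy_i .
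\end{align}
By eq.~(\ref{bianchi}), $\sum_iU_{0i}\dot b_i=N\sum_iU_{0i}\dot a_i$. The coefficient of $(\xi^0)^2/2$ is then
\begin{equation}
-N\frac{d}{dt}\sum_iU_{0i}\dot a_i+\sum_{i\neq j}U_{ij}\dot a_i\dot b_j
=Nv\sum_i\left[-E_i(\dot H_i+H_i^2)+H_i(\Delta_ju_l+\Delta_lu_j)\right]=N^2K_0 .
\end{equation}
In terms of $\mathcal A_\mu=A_\mu+\partial_\mu\pi$, the first term of eq.~(\ref{xiterms}) is exactly
\begin{equation}
\tfrac12K_0\mathcal A_0^2+\sum_i\left[\tfrac12Z_i(F_{0i}-r_i\mathcal A_i)^2+y_i\mathcal A_0\partial_i\mathcal A_i\right]-\tfrac12\sum_{i<j}Z_{ij}F_{ij}^2 .
\end{equation}
Integrating by parts once more, $y_i\mathcal A_0\partial_i\mathcal A_i$ becomes $\tfrac12\dot y_i(\partial_i\pi)^2+y_iF_{0i}\partial_i\pi$, plus terms with at most one derivative. This gives the explicit terms of eq.~(\ref{lag}).

\subsection{Mixing with the metrics}

The two-derivative parts of the Lie derivatives are $(\pounds_\xi f)_{\mu\nu}=(\lambda_\mu+\lambda_\nu)\partial_\mu\partial_\nu\pi$ and $(\pounds_\xi g)_{\mu\nu}=(\sigma_\mu+\sigma_\nu)\partial_\mu\partial_\nu\pi$. We insert them in the last two terms of eq.~(\ref{xiterms}) and add the Einstein-Hilbert terms:
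\begin{align}
\mathcal L_g&=v\Big\{\mathcal L_{\rm EH}(h)+\pi\sum_i\left[E_i\,\mathcal S_{0i}(h)+B_i\,\mathcal S_{jl}(h)\right]\Big\},\nonumber\\
\mathcal L_f&=N\tilde v\Big\{\kappa\,\mathcal L_{\rm EH}(\gamma)-\pi\sum_i\left[\tilde E_i\,\mathcal S_{0i}(\gamma)+\tilde B_i\,\mathcal S_{jl}(\gamma)\right]\Big\}.\label{Lgf}
\end{align}
Each line is written in the orthonormal frame of its own metric. Here $\mathcal L_{\rm EH}$ is the quadratic part of $\sqrt{-g}R/2$ around flat space, and
\begin{equation}
\mathcal S_{\mu\nu}(h)=-\tfrac12\eta_\mu\eta_\nu\left(\partial_\mu^2h_{\nu\nu}+\partial_\nu^2h_{\mu\mu}-2\partial_\mu\partial_\nu h_{\mu\nu}\right)
\end{equation}
is the linearised sectional curvature.

\section{Energy of the perturbations}\label{app:energy}

\subsection{Vector fields}

The momentum conjugate to $A_i$ is $\Pi_i=Z_i(F_{0i}+\theta_i\partial_i\pi)$, where $\theta_i=y_i/Z_i-r_i$. The field $A_0$ imposes $\sum_i\partial_i\Pi_i=0$. We may therefore add $c\sum_i\Pi_i\partial_i\pi$ to the energy density, for any constant $c$. The terms with $Z_i$, $y_i$ and $Z_{ij}$ in eq.~(\ref{lag}) then contribute
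\begin{equation}
\sum_i\frac{\left[\Pi_i-Z_i(\theta_i-c)\partial_i\pi\right]^2}{2Z_i}+\frac12\sum_{i<j}Z_{ij}F_{ij}^2+\frac12\sum_i\left[-\dot y_i+2cy_i-Z_i(r_i+c)^2\right](\partial_i\pi)^2 .
\end{equation}
For a given $\mathbf k$, the value of $c$ that maximises the last sum satisfies $\sum_iZ_i(\theta_i-c)k_i^2=0$. With this choice the vector inside the first square is transverse, and can be varied independently of $\pi$. This gives the first term of eq.~(\ref{G}).

\subsection{Metric fields}

We treat $\mathcal L_g/v$ in the orthonormal frame, with wavenumber $k=k_g$. Write $h_{00}=-2\phi$ and $\mathcal K_{ij}=(\dot h_{ij}-\partial_ih_{0j}-\partial_jh_{0i})/2$. Decompose the transverse part of $h_{ij}$ as $h^{TT}_{ij}+2\psi(\delta_{ij}-\hat k_i\hat k_j)$. Let $E$ and $B$ be the diagonal matrices with entries $E_i$ and $B_i$, and let $E_\parallel=\sum_i\hat k_i^2E_i$. Let $B_\perp$ be the restriction of $B$ to the plane orthogonal to $\hat k$, with traceless part $B^{TT}$. Then
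\begin{align}
\frac{\mathcal L_g}{v}={}&\tfrac12\left[{\rm tr}\,\mathcal K^2-({\rm tr}\,\mathcal K)^2\right]-\dot\pi\,{\rm tr}(E\mathcal K)+k^2\phi\,(2\psi+E_\parallel\pi)\nonumber\\
&+k^2\left[\psi^2+\pi\psi\,{\rm tr}B_\perp-\tfrac18|h^{TT}|^2-\tfrac12\pi\,{\rm tr}(Bh^{TT})\right].\label{ADM}
\end{align}

Substituting $\mathcal K=\mathcal K'+\dot\pi(E-\tfrac12\mathbb I\,{\rm tr}E)$ turns the velocity terms into
\begin{equation}
\tfrac12\left[{\rm tr}\,\mathcal K'^2-({\rm tr}\,\mathcal K')^2\right]+\tfrac14Q(E_1,E_2,E_3)\,\dot\pi^2 .
\end{equation}
The last term gives the contribution of $g_{\mu\nu}$ to eq.~(\ref{K}). The momentum conjugate to $h_{ij}$ is $p=(\mathcal K'-\mathbb I\,{\rm tr}\,\mathcal K')/2$, and $h_{0i}$ constrains it to be transverse. Its energy is therefore $2\,{\rm tr}\,p^2-({\rm tr}\,p)^2=2|p^{TT}|^2$.

The lapse $\phi$ imposes $\psi=-E_\parallel\pi/2$. Using $|B^{TT}|^2=\tfrac12({\rm tr}B_\perp)^2-2\det B_\perp$, the second line of eq.~(\ref{ADM}) gives the potential energy
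\begin{equation}
\frac{k^2}{8}\left|h^{TT}+2\pi B^{TT}\right|^2+\frac{k^2\pi^2}{2}\left[2\det B_\perp-\tfrac12(E_\parallel-{\rm tr}B_\perp)^2\right].
\end{equation}
Since $\det B_\perp=\sum_i\hat k_i^2B_jB_l$ and ${\rm tr}B_\perp=\sum_i\hat k_i^2(B_j+B_l)$, the second term reproduces eq.~(\ref{Gg}). The same steps apply to $\mathcal L_f/(\kappa N\tilde v)$, with $\pi$ replaced by $-\pi/\kappa$ and $\partial_t$ by $N^{-1}\partial_t$.

\subsection{Total energy}

The total energy of a mode is $\tfrac12K\dot\pi^2+\tfrac12\mathcal G(\mathbf k)\pi^2$, with $\dot\pi$ expressed in terms of the momenta, plus the squares displayed above. When $E_i,B_i>0$, these squares form a positive definite function of the shifted amplitudes and momenta of the two vector and four tensor polarisations. Those variables are independent of $\pi$ and $\dot\pi$, and all others are constrained or pure gauge. The energy is therefore positive definite exactly when eqs.~(\ref{K}) and (\ref{G}) hold.

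\end{document}
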